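\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\bfm}{\mathbf m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pic}{Pic}

\title{Separation of Variables, Shifted Spectral Curves and\\
Quasi-Trigonometric Gaudin Models of Arbitrary Rank}
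\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gaudin models governed by the $\gl(n)\otimes\gl(n)$-valued
quasi-trigonometric $r$-matrices with an arbitrary Cartan part. For them we
construct complete $(n-1)$-parametric families of separated variables, all lying
on one shifted spectral curve. We determine when a separation on such a curve can
be algebraic, and we compute its least degree. A rational separation exists
exactly when the Cartan part comes from an oriented tree with $n$ edges. For
$\gl(2)$ this means $c_1+c_2\in\{0,1,-1\}$, the value $0$ being the case found by
Skrypnyk. For $n\ge3$ the standard trigonometric model has no rational separation
of this type.
\end{abstract}

\section{Introduction}

To separate the variables of an integrable system with $D$ degrees of freedom one
needs $D$ canonical pairs, each tied to the integrals by a single equation. For
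Lax-integrable systems the natural candidates are the poles of an eigenvector
$\psi$ of the Lax matrix, normalized by a condition $\alpha\psi=1$ \cite{Skl}.
They lie on the spectral curve for any covector $\alpha$. The difficulty is to
choose $\alpha$ so that they are canonical and their number is $D$.

For the rational $r$-matrix the construction is known in every rank
\cite{AHH,DD,Gekh,Scott}. Conditions under which it applies to other $r$-matrices
were studied in \cite{DS,Skr20,Skr21}. The geometric treatment in \cite{HK,HH}
includes a trigonometric case, built on a stable bundle over a nodal curve and
having no torus symmetry. For the Cartan-invariant trigonometric $r$-matrices the
genus of the spectral curve is only $D-n+1$. The usual remedy is to add pairs
that do not lie on the curve, made of linear integrals and their conjugates
\cite{AHH,KKM}.

Skrypnyk \cite{Skr} found that for $\gl(2)$ this remedy can sometimes be avoided.
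He added the term $c_1X_{11}\otimes X_{11}+c_2X_{22}\otimes X_{22}$ to the
trigonometric $r$-matrix. Under the restriction $c_2=-c_1$ he obtained two
complete families of separated variables, lying on the spectral curve
\emph{shifted} by a linear integral. He asked which other $r$-matrices admit
separation of variables (SoV) on shifted spectral curves.

In the present paper we answer this question for the whole quasi-trigonometric
family
\begin{equation}\label{r}
r(u,v)=\frac{u+v}{2(u-v)}\sum_{i}X_{ii}\otimes X_{ii}
+\sum_{i<j}\frac{v\,X_{ij}\otimes X_{ji}+u\,X_{ji}\otimes X_{ij}}{u-v}
+\sum_{i,j}c_{ij}X_{ii}\otimes X_{jj}.
\end{equation}
Here $X_{ij}$ are the matrix units of $\gl(n)$, $n\ge2$, and $c=(c_{ij})$ is any
complex matrix. The Lax matrix $L(u)$ may have poles of any order. The model has
linear integrals $M_1,\dots,M_n$, whose sum is a Casimir function. We look for
equations of separation
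\begin{equation}\label{sep}
\det\bigl(L(x_k)-(x_kp_k-f)\,\mathrm{Id}\bigr)=0,\qquad k=1,\dots,D,
\end{equation}
where the shift $f$ is a function of the integrals.

Our normalization is dynamical. The matrices $L(0)$ and $L(\infty)$ are
triangular, and together they have $2n$ eigenvectors $\psi_Q$ that are polynomial
in the spins. We determine $\alpha$ from the equations
\begin{equation}\label{norm0}
\prod_Q(\alpha\psi_Q)^{w_{Q,s}}=\kappa_s,\qquad s=1,\dots,n-1.
\end{equation}
The $\kappa_s$ are free parameters, and the vectors of exponents $w_Q$ are given
by \eqref{w} in terms of $c$ and $f$.

\begin{Theorem}\label{main}
Consider a Gaudin model with the $r$-matrix \eqref{r}, on a symplectic leaf as in
Section~\ref{s:model}.
\begin{enumerate}
\item[(i)] For every $c$ and every $f$ affine in $M_1,\dots,M_n$, the equations
\eqref{norm0} give locally a complete set of canonical variables satisfying
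\eqref{sep}.
\item[(ii)] Let $f$ be any rational function of the integrals. An algebraic SoV
with the equations \eqref{sep} exists if and only if $f$ is affine in
$M_1,\dots,M_n$ and all $w_Q$ are rational. Its least degree is the number
$d(c,f)$ in \eqref{deg}, and \eqref{norm0} attains it.
\item[(iii)] A rational SoV with $f=f_0+\sum_if_iM_i$ exists if and only if
\begin{equation}\label{tree}
c_{ij}+f_i+f'_j=\tfrac12\varepsilon_{ij},\qquad i,j=1,\dots,n,
\end{equation}
for some constants $f'_j$ and some oriented tree with edges $1,\dots,n$. Here
$\varepsilon_{jj}=0$, and $\varepsilon_{ij}=1$ or $-1$ according as the edge $j$
points towards or away from the edge $i$.
\end{enumerate}
\end{Theorem}

Thus both restrictions of \cite{Skr}, on the rank and on the Cartan part, are
removed. The necessity statements concern all separated variables satisfying
\eqref{sep}, however they are constructed. For $n=2$ the result is simple. If
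$c_1+c_2=\gamma'/\gamma''$ in lowest terms, the least degree over all shifts is
$\max(|\gamma'|,|\gamma''|)$. If $c_1+c_2\notin\Q$, no shift gives an algebraic SoV.

Several of our tools are known. The possibility of a dynamical $\alpha$ is part
of Sklyanin's scheme \cite{Skl}. We compute the symplectic form by the residue
method of Krichever and Phong \cite{KP,BBT}, and we use Beauville's solution of
the inverse spectral problem \cite{Beau}. The degree count is a case of a
tropical multiplicity formula \cite{DFS,ST}. The normalization \eqref{norm0} and
the classification are, to our knowledge, new.

Section~\ref{s:scheme} fixes the notions of SoV, and Section~\ref{s:gaudin}
describes the models. In Section~\ref{s:sov} we construct the separated
variables, and in Section~\ref{s:class} we prove the classification.
Section~\ref{s:ex} contains examples and Section~\ref{s:concl} concludes. Two
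lemmas on monomials in linear forms are proved in the appendices.

\section{Separation of variables: the setting}\label{s:scheme}

\subsection{Definitions}

All varieties are complex. Let $(\cM,\omega)$ be an irreducible symplectic
variety of dimension $2D$, with a Lax matrix $L(u)$ and commuting integrals
$I=(I_1,\dots,I_D)$. Our sign convention is that
$\omega=\sum_k\dd p_k\wedge\dd x_k$ corresponds to $\{x_k,p_l\}=\delta_{kl}$.
Any $2D$ functions satisfying this identity are local coordinates, since $\omega$
is non-degenerate. So they form a complete canonical set.

\begin{Definition}\label{def}
Let $f$ be a rational function of $I$. An \emph{algebraic SoV with shift $f$}
consists of an irreducible variety $Z$, a dominant generically finite map
$\pi\colon Z\to\cM$, and a rational map from $Z$ to the variety of unordered
$D$-tuples of pairs $(x_k,p_k)\in\C^2$, such that
$\pi^*\omega=\sum_k\dd p_k\wedge\dd x_k$ and \eqref{sep} holds. Its \emph{degree}
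is $\deg\pi$. It is \emph{rational} if $\deg\pi=1$.
\end{Definition}

For example, suppose that the $x_k$ are the zeros of $B(u)$ and
$p_k=A(x_k)/x_k$, where $A$ and $B$ are rational in $u$ and in the dynamical
variables. Then the SoV is rational.

\subsection{Separating functions}

For covectors $\alpha$ and $\beta$ we use the usual determinants
(cf.~\cite{AHH,DD,Gekh,Scott}), written as lists of rows:
\begin{equation}\label{AB}
B(u)=\det(\alpha;\alpha L;\dots;\alpha L^{n-1}),\qquad
A(u)=\frac{\det(\alpha;\dots;\alpha L^{n-2};\beta L)}
{\det(\alpha;\dots;\alpha L^{n-2};\beta)}+f,\qquad L=L(u).
\end{equation}

\begin{Lemma}\label{l:AB}
Let $L(x)$ have simple spectrum. Let $\alpha$ annihilate exactly one eigenline,
spanned by $\psi$ with eigenvalue $\mu$, and let $\beta\psi\neq0$. Then $B(x)=0$
and $A(x)=\mu+f$.
\end{Lemma}

\begin{proof}
All rows $\alpha L(x)^j$ annihilate $\psi$, so $B(x)=0$. The first $n-1$ of them
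are independent, by the Vandermonde determinant on the other eigenvectors. Hence
the determinant with these rows and a last row $\beta'$ is a fixed non-zero
multiple of $\beta'\psi$.
\end{proof}

\section{Quasi-trigonometric $r$-matrices and Gaudin models}\label{s:gaudin}

\subsection{The Lax matrix and the phase space}\label{s:model}

For $c=0$ the tensor \eqref{r} is the standard trigonometric $r$-matrix. For any
$c$ it satisfies the generalized classical Yang--Baxter equation. Indeed, the
terms containing $c$ combine into three commutators of the type
$[r_{12},c_{13}+c_{23}]$, where the subscripts denote tensor factors, and these
vanish by Cartan invariance.

Fix distinct points $\nu_m\in\C^*$ and integers $N_m\ge1$, and put $N=\sum_mN_m$.
The dynamical variables are the polar parts
$S_m(u)=\sum_{l=1}^{N_m}S_{m,l}(u-\nu_m)^{-l}$ with $S_{m,l}\in\gl(n)$.
Different sites commute, and
\[
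\{\res_{\nu_m}\tr S_mX,\ \res_{\nu_m}\tr S_mY\}=\res_{\nu_m}\tr S_m[X,Y]
\]
for matrix polynomials $X(u)$, $Y(u)$. For $N_m=1$ the functions
$S^{(m)}_{ij}=\tr(S_{m,1}X_{ij})$ are ordinary $\gl(n)$ spins. Write
\[
\sum_mS_{m,1}=S^-+\diag(M_1,\dots,M_n)+S^+,
\]
with $S^+$ strictly upper and $S^-$ strictly lower triangular. The Lax matrix in
a constant magnetic field $h=\diag(h_1,\dots,h_n)$ is
$L(u)=h+\sum_m\res_{z=\nu_m}\tr_1\bigl(r(z,u)(S_m(z)\otimes1)\bigr)$. Explicitly,
\begin{gather}
L(u)=L(0)-u\sum_mS_m(u),\qquad L(0)=\diag(a_j)+S^+,\qquad
L(\infty)=\diag(b_j)-S^-,\label{L}\\
a_j=h_j+\tfrac12M_j+\sum_ic_{ij}M_i,\qquad b_j=a_j-M_j.\label{ab}
\end{gather}

\begin{Remark}
For $n=2$, simple poles and $c=\diag(c_1,c_2)$ this is the Lax matrix of
\cite[Section~3.3.2]{Skr}. We have chosen the signs in \eqref{r} to match that
matrix. The $r$-matrix displayed in \cite{Skr} is obtained by $r\to-r$, $c\to-c$.
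\end{Remark}

We work on a generic symplectic leaf $\cM$. This means that $S_m$ is the polar
part of $G_m\Lambda_mG_m^{-1}$, where $G_m(u)$ is holomorphic and invertible at
$\nu_m$, and $\Lambda_m(u)$ is a fixed diagonal polar part whose coefficient of
$(u-\nu_m)^{-N_m}$ has distinct entries. The leaf is a product of coadjoint orbits
of connected groups. It is irreducible, and
\begin{equation}\label{KK}
\dim\cM=2D,\quad D=\tfrac12Nn(n-1),\qquad
\omega=\dd\theta,\quad
\theta=\sum_m\res_{\nu_m}\tr\bigl(\Lambda_mG_m^{-1}\dd G_m\bigr),
\end{equation}
for any local choice of the $G_m$. The sum $\sum_iM_i$ is constant on $\cM$, and
we regard $a_j$, $b_j$ as functions of $M_1,\dots,M_{n-1}$. The latter generate
the conjugation of $L$ by the torus $T$ of matrices $t=\diag(t_1,\dots,t_{n-1},1)$.

\medskip\noindent
\textbf{Standing assumptions.} The functions $a_1,\dots,a_n$ are pairwise
different, and so are $b_1,\dots,b_n$. Also $(n,N)\ne(2,1)$.

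\medskip
The first assumption holds for every $c$ if $h$ is generic. It holds for every
$h$, including $h=0$, if $c$ is generic, if $c=0$, or in the case $c_2=-c_1$ of
\cite{Skr}. The second only excludes systems with one degree of freedom.

\subsection{Spectral curves and level sets}

Put $q(u)=\prod_m(u-\nu_m)^{N_m}$ and
\[
R(u,\mu)=\det(\mu-L(u))=\mu^n+\sum_{l=1}^nR_l(u)\,q(u)^{-l}\mu^{n-l},
\qquad\deg R_l\le lN.
\]
Near $\nu_m$ the eigenvalues satisfy
\begin{equation}\label{polar}
\mu_i(u)/u=-\Lambda_{m,i}(u)+O(1).
\end{equation}
The numbers $(q\mu_i)(\nu_m)$ are distinct, so \eqref{polar} is equivalent to
fixing all $R_l$ modulo $q$. The coefficients of $u^0$ and $u^{lN}$ in $R_l$ are
determined by the $a_j$ and the $b_j$. Hence $R_1$ depends only on the $M_i$, and
\[
R_l(u)=R_l^0(u;M_1,\dots,M_{n-1})+u\,q(u)H_l(u),\qquad
\deg H_l\le(l-1)N-2,\quad l\ge2,
\]
with fixed polynomials $R_l^0$. The $H_l$ have $g=D-n+1\ge1$ coefficients in
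total. We take $I_s=M_s$ for $s<n$, and these coefficients as $I_n,\dots,I_D$.

Each $I\in\C^D$ defines a compact curve $C_I\colon R=0$ in the total space of
$\mathcal O_{\PP^1}(N)$, with fibre coordinate $q\mu$. Let $\cI$ be the Zariski
open set of those $I$ for which $C_I$ is smooth, the $a_j$ are distinct and the
$b_j$ are distinct. For $I\in\cI$ the curve has $2n$ marked points
\[
E=\{0_1,\dots,0_n,\infty_1,\dots,\infty_n\},\qquad
0_j=(0,a_j),\quad\infty_j=(\infty,b_j).
\]
Let $e_j$ be the standard basis of $\C^n$. By \eqref{L} and the Cayley--Hamilton
theorem, eigenvectors at the marked points are
\begin{equation}\label{psi}
\psi_{0_j}=\prod_{i<j}\bigl(L(0)-a_i\bigr)e_j,\qquad
\psi_{\infty_j}=\prod_{i>j}\bigl(L(\infty)-b_i\bigr)e_j.
\end{equation}
Let $\cM^\circ\subset\cM$ be the Zariski open set where $I\in\cI$ and any $n$ of
these vectors are independent.

We use the spectral correspondence in the following form
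\cite[Section~1]{Beau}. A smooth curve $C_I$ is connected and has genus $g$.
Consider all matrices $L$ with spectral curve $C_I$ such that $qL$ is a
polynomial of degree at most $N$. The eigenlines of such an $L$ form a line
bundle $\cL^{-1}$ with $\deg\cL=D$, and $\alpha\mapsto\alpha\psi$ is an
isomorphism $(\C^n)^*\to H^0(\cL)$. The group $\mathrm{PGL}(n)$ acts freely on
these matrices. The map $L\mapsto\cL$ identifies the quotient with the set of
$\cL\in\Pic^D(C_I)$ such that $H^0(\cL(-0_1-\dots-0_n))=0$.

Call $\cL\in\Pic^D(C_I)$ \emph{general} if no non-zero section of it vanishes at
$n$ points of $E$. Since $D-n=g-1$, the general bundles form the complement of
finitely many translates of the theta divisor.

\begin{Proposition}\label{p:level}
The sets $\cI$ and $\cM^\circ$ are non-empty. For every $I\in\cI$ the torus $T$
acts freely on the level set $\cM^\circ_I$, and $L\mapsto\cL$ is a bijection from
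its orbits onto the general bundles.
\end{Proposition}

\begin{proof}
Choose the $M_i$ so that the $a_j$ are distinct and the $b_j$ are distinct. Over
$u=0,\infty,\nu_m$ the curve has $n$ distinct points, so it is smooth there.
Over the other values of $u$, varying the constant term of $H_n$ runs through the
level curves of $q^{n-1}R/u$. A generic level curve is smooth, so
$\cI\neq\varnothing$.

The bundle of any $L\in\cM^\circ_I$ is general. Conversely, a general $\cL$ gives
a matrix $L$, unique up to conjugation, for which any $n$ eigenlines over $E$ are
independent. The flag spanned successively by the eigenlines at $0_1,0_2,\dots$
is therefore opposite to the flag given by $\infty_n,\infty_{n-1},\dots$. So
there is a basis, unique up to rescaling its vectors, in which $L(0)$ is upper
triangular with diagonal $(a_j)$ and $L(\infty)$ is lower triangular with
diagonal $(b_j)$.

Define $S_m$ as the polar part of $-L(u)/u$ at $\nu_m$. By \eqref{polar} it lies
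on the orbit of $\Lambda_m$. Moreover $\sum_mS_{m,1}=L(0)-L(\infty)$ has diagonal
entries $a_j-b_j=M_j$. Thus \eqref{L} and \eqref{ab} hold, and $L\in\cM^\circ_I$.
\end{proof}

\begin{Lemma}\label{l:eta}
For $I\in\cI$ the differentials $\eta_s=(\partial\mu/\partial I_s)\,\dd u/u$,
with the derivative taken at fixed $u$, are holomorphic on $C_I\setminus E$ and
have at most simple poles on $E$. The differentials $\eta_n,\dots,\eta_D$ form a
basis of the holomorphic differentials on $C_I$.
\end{Lemma}

\begin{proof}
We have $\partial\mu/\partial I_s=-R_{I_s}/R_\mu$, where the subscripts denote
partial derivatives. The form $\dd u/R_\mu$ is regular at the ramification
points. The function $\partial\mu/\partial I_s$ is regular over $\nu_m$ by
\eqref{polar}, and on $E$ its values are $\partial a_j/\partial I_s$ and
$\partial b_j/\partial I_s$. These vanish for $s\ge n$. For such $s$ the $\eta_s$
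are the $g$ forms $-u^jq^{1-l}\mu^{n-l}\dd u/R_\mu$. They are independent because
$\mu$ has degree $n$ over $\C(u)$.
\end{proof}

\section{Separation of variables: arbitrary Cartan part}\label{s:sov}

In this section $f=f_0+\sum_{i=1}^nf_iM_i$ with constant coefficients. We put
\begin{equation}\label{lambda}
\lambda_{0_j}=a_j+f,\qquad\lambda_{\infty_j}=-(b_j+f),\qquad
\ell_Q=\alpha\psi_Q\quad(Q\in E).
\end{equation}
The $\lambda_Q$ are the residues of $(\mu+f)\,\dd u/u$ on $E$.

\subsection{The symplectic form for an arbitrary normalization}

For $(L,\alpha)\in\cM^\circ\times\PP^{n-1}$ the section $\alpha\psi$ of $\cL$ has
$D$ zeros $P_k=(x_k,\mu_k)$. Let $\cU_0$ be the Zariski open set where the $x_k$
are distinct and differ from $0$, $\infty$, the $\nu_m$ and the branch values.

This set meets every $\{L\}\times\PP^{n-1}$. Indeed, $|\cL|$ has no base points,
so a generic member is reduced and avoids any given finite set. Also, the
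covectors annihilating two eigenlines over the same unbranched value of $u$ form
a one-parameter family of subspaces of codimension two.

On $\cU_0$ we put $p_k=(\mu_k+f)/x_k$. The function $B(u)$ is non-zero and has at
most $D$ poles. By Lemma~\ref{l:AB} its zeros are therefore exactly the $x_k$,
and $p_k=A(x_k)/x_k$ for generic $\beta$.

\begin{Proposition}\label{p:key}
On $\cU_0$, with $L$ and $\alpha$ varying independently,
\begin{equation}\label{key}
\sum_{k=1}^D\dd p_k\wedge\dd x_k=\omega+\sum_{Q\in E}\dd\lambda_Q\wedge\dd\log\ell_Q .
\end{equation}
\end{Proposition}

\begin{proof}
The matrix $L+f\,\mathrm{Id}$ has the form \eqref{L}, \eqref{ab} with $c_{ij}+f_i$
in place of $c_{ij}$ and $h_j+f_0$ in place of $h_j$. It has the same vectors
$\psi_Q$. So we may assume $f=0$.

In this proof $\delta$ is the exterior derivative in $(L,\alpha)$ at fixed $u$,
for a local choice of the scale of $\alpha$. Normalize the eigenvector by
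$\alpha\psi=1$. The adjugate of $\mu-L(u)$ has rank one on the curve. It equals
$\psi\phi$, where $\phi=\alpha\operatorname{adj}(\mu-L(u))$ is a left eigenvector
and $\phi\psi=R_\mu$. Put $\psi^*=\phi/R_\mu$ and consider the meromorphic
differential on $C_I$, with values in one-forms on $\cU_0$,
\[
\Xi=\mu\Bigl(\psi^*\delta\psi-\tfrac12\delta\log R_\mu\Bigr)\frac{\dd u}{u}
=\mu\,\frac{\phi\,\delta\psi-\delta\phi\,\psi}{2R_\mu}\,\frac{\dd u}{u}.
\]
It can have poles only at points of the following four kinds.

\emph{The points $P_k$.} Here $\psi$ is $(u-x_k)^{-1}$ times a holomorphic
non-vanishing vector. So $\psi^*\delta\psi=\delta x_k/(u-x_k)+O(1)$, and the
residue is $\mu_k\,\delta\log x_k$.

\emph{The ramification points.} Since the curve is smooth, $R_u\ne0$ and $\mu$ is
a local coordinate. Denote by a dot the derivative in $\mu$ along the curve, and
by $\tilde\delta$ the variation at fixed $\mu$. For any function $y$ we have
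$\delta y=\tilde\delta y-\dot y\,\tilde\delta u/\dot u$. Hence
\[
\Xi=\frac{\mu}{2u}\left[(\phi\,\tilde\delta\psi-\tilde\delta\phi\,\psi)\frac{\dot u}{R_\mu}
-\tilde\delta u\,\frac{\phi\dot\psi-\dot\phi\psi}{R_\mu}\right]\dd\mu .
\]
The vectors $\phi$, $\psi$ and the ratio $\dot u/R_\mu=-1/R_u$ are holomorphic.
For two nearby points $(u,\mu)$, $(u',\mu')$ of the curve the eigenvalue
equations give
\[
\phi(\mu)\psi(\mu')=\frac{u-u'}{\mu-\mu'}\cdot
\phi(\mu)\frac{L(u)-L(u')}{u-u'}\psi(\mu').
\]
Both factors are holomorphic in $(\mu,\mu')$. The first is symmetric and equals
$\dot u$ on the diagonal. Applying $\partial_{\mu'}-\partial_\mu$ at $\mu'=\mu$,
we see that $\phi\dot\psi-\dot\phi\psi$ is divisible by $\dot u$. Thus $\Xi$ is
regular, whatever the order of ramification.

\emph{The points over $\nu_m$.} By \eqref{polar} each difference $\mu_i-\mu_j$
has a fixed polar part of order $N_m$. So $\delta\log R_\mu=O((u-\nu_m)^{N_m})$,
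and this term gives no residue. The values of $\psi$ on the $n$ sheets are the
columns of a holomorphic invertible matrix, which can serve as $G_m$. By
\eqref{KK} and \eqref{polar}, the residues over all $\nu_m$ add up to $-\theta$.

\emph{The marked points.} At $0_j$ we have $\psi=\psi_{0_j}/\ell_{0_j}$. Its
components with index greater than $j$ vanish identically, and so do the
components of $\psi^*$ with index less than $j$. Since $\psi^*\psi=1$, the form
$\psi^*\delta\psi$ is the logarithmic variation of the $j$th component of $\psi$:
\[
\psi^*\delta\psi=\sum_{i<j}\delta\log(a_j-a_i)-\delta\log\ell_{0_j}.
\]
Also $R_\mu=\prod_{i\ne j}(a_j-a_i)$. The residues at $0_1,\dots,0_n$ therefore
add up to
\[
-\sum_ja_j\,\delta\log\ell_{0_j}
+\sum_{i<j}\Bigl(a_j-\frac{a_i+a_j}2\Bigr)\delta\log(a_j-a_i).
\]
The last sum is the exact form $\frac12\delta\sum_{i<j}(a_j-a_i)$. At infinity
the order of the indices is reversed and $\dd u/u$ has residue $-1$. The same
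computation gives $\sum_jb_j\,\delta\log\ell_{\infty_j}$ plus an exact form.

The sum of all residues is zero. Hence
$\sum_k\mu_k\,\delta\log x_k-\theta-\sum_Q\lambda_Q\,\delta\log\ell_Q$ is exact,
and applying $\delta$ gives \eqref{key}.
\end{proof}

\subsection{The families of separated variables}

Let $\bfm_1,\dots,\bfm_{n-1}$ be the standard basis of $\Z^{n-1}$ and
$\bfm_n=-\sum_{i<n}\bfm_i$. Let $w_Q\in\C^{n-1}$ be the gradient of $\lambda_Q$
with respect to $M_1,\dots,M_{n-1}$. By \eqref{ab},
\begin{equation}\label{w}
w_{0_j}=\tfrac12\bfm_j+\sum_{i=1}^n(c_{ij}+f_i)\bfm_i,\qquad
w_{\infty_j}=\bfm_j-w_{0_j}.
\end{equation}
These vectors span $\C^{n-1}$ and their sum is zero. So the possibly multivalued
functions
\[
F_s(L,\alpha)=\prod_{Q\in E}\ell_Q^{\,w_{Q,s}},\qquad s=1,\dots,n-1,
\]
are homogeneous of degree zero in $\alpha$. The torus acts by
$(L,\alpha)\mapsto(tLt^{-1},\alpha t^{-1})$. This action preserves the points
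$P_k$ and divides both $\ell_{0_j}$ and $\ell_{\infty_j}$ by $t_j$. Hence
\begin{equation}\label{equiv}
F_s\mapsto F_s/t_s .
\end{equation}

\begin{Theorem}\label{t:local}
The subset $\cU\subset\cU_0$ where the Jacobian of $(\log F_s)$ with respect to
$\alpha\in\PP^{n-1}$ is non-zero is Zariski open and dense. For every
$\kappa\in(\C^*)^{n-1}$ the equations $F_s=\kappa_s$ have local holomorphic
solutions $\alpha(L)$ with graph in $\cU$. For each such solution the $D$ pairs
\[
B(x_k)=0,\qquad p_k=A(x_k)/x_k
\]
are canonical coordinates on an open subset of $\cM$ and satisfy \eqref{sep}.
\end{Theorem}

\begin{proof}
The forms $\dd\log F_s$ are rational, so $\cU$ is Zariski open. Fix
$L\in\cM^\circ$, a subset $J\subset E$ such that $(w_Q)_{Q\in J}$ is a basis, and
$Q_*\notin J$. The ratios $z_Q=\ell_Q/\ell_{Q_*}$, $Q\in J$, are affine
coordinates on $\PP^{n-1}$, and no other form $\ell_Q$ vanishes at $z=0$. So
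$\partial\log F_s/\partial\log z_Q\to w_{Q,s}$ as $z\to0$, and
$\cU\ne\varnothing$.

By \eqref{equiv} the set $\cU$ is $T$-invariant and every value $\kappa$ is taken
on it. The implicit function theorem gives $\alpha(L)$. The last sum in
\eqref{key} equals $\sum_s\dd M_s\wedge\dd\log F_s$, so it vanishes on the graph.
The equations \eqref{sep} hold because $P_k\in C_I$.
\end{proof}

This proves Theorem~\ref{main}(i). Writing $\mu_k$ as a function of $x_k$ and
$I$, we also obtain the Abel-type equations
\[
\sum_{k=1}^D\frac{\partial(\mu+f)}{\partial I_s}(P_k)\,\frac{\{x_k,I_l\}}{x_k}
=\delta_{sl},\qquad s,l=1,\dots,D.
\]

\section{Algebraic and rational separation: classification}\label{s:class}

\subsection{The least degree}

Suppose that all $w_Q$ are rational. They generate a lattice
$\Gamma\supset\Z^{n-1}$, with dual $\Gamma^*\subset\Z^{n-1}$. Choose
$\xi\in\Gamma$ lying in no proper subspace spanned by some of the $w_Q$, and put
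\begin{equation}\label{deg}
d(c,f)=\sum_J\Bigl[\Gamma:\sum_{Q\in J}\Z w_Q\Bigr].
\end{equation}
The sum is over the subsets $J\subset E$ such that $(w_Q)_{Q\in J}$ is a basis of
$\Q^{n-1}$ in which $\xi$ has positive coordinates.

\begin{Lemma}\label{l:deg}
Let $\ell_Q$, $Q\in E$, be linear forms on $\C^n$, any $n$ of which are
independent. The rational functions
$F^\chi=\prod_Q\ell_Q^{\langle\chi,w_Q\rangle}$, $\chi\in\Gamma^*$, define a
dominant rational map from $\PP^{n-1}$ to the torus
$T_\Gamma=\operatorname{Hom}(\Gamma^*,\C^*)$. Its degree is $d(c,f)$. In
particular \eqref{deg} does not depend on $\xi$.
\end{Lemma}

The proof is in Appendix~\ref{a:deg}. For rational exponents we understand
\eqref{norm0} as the algebraic system $F^\chi=\kappa^\chi$, $\chi\in\Gamma^*$.

\begin{Proposition}\label{p:alg}
If all $w_Q$ are rational, then for every $\kappa$ this system gives an algebraic
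SoV of degree at most $d(c,f)$.
\end{Proposition}

\begin{proof}
The map $\cU\to\cM\times T_\Gamma$, $(L,\alpha)\mapsto(L,F)$, is \'etale, and its
degree is $d(c,f)$ by Lemma~\ref{l:deg}. The preimage of $\cM\times\{\kappa\}$ is
non-empty by \eqref{equiv}. Any component $Z$ of it is \'etale over $\cM$ of
degree at most $d(c,f)$. By Theorem~\ref{t:local} it satisfies
Definition~\ref{def}.
\end{proof}

We now show that no other construction does better.

\begin{Theorem}\label{t:nec}
Let $f$ be a rational function of $I$, and let $\pi\colon Z\to\cM$ be an
algebraic SoV with shift $f$. Then $f$ is an affine function of the $M_i$, all
$w_Q$ are rational, and $\deg\pi\ge d(c,f)$.
\end{Theorem}

\begin{proof}
Let $Y\to\cI$ be the family of symmetric powers $\operatorname{Sym}^DC_I$. It is
smooth and irreducible of dimension $2D$. By \eqref{sep} the points
$(x_k,x_kp_k-f)$ define a rational map $\sigma$ from $Z$ to $Y$, over $\cI$. It is
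dominant because the $x_k$, $p_k$ are independent. We shrink $Z$ so that $f$ is
regular on it and both $\pi\colon Z\to\cM^\circ$ and $\sigma\colon Z\to Y$ are
\'etale. The image of $Z$ in $\cI$ is Zariski open. Fix $I$ in this image, and a
connected component $Z_I$ of the fibre over it. There are two maps
\[
j_1,j_2\colon Z_I\to\Pic^D(C_I).
\]
Here $j_1(z)$ is the bundle $\cL$ of the matrix $\pi(z)$, and $j_2(z)$ is the
class of the divisor $\sigma(z)$.

\emph{Step 1: the angle forms.} If a two-form on $Z$ is written locally as
$\sum_s\dd I_s\wedge\vartheta_s$, then it determines the restrictions of the
$\vartheta_s$ to $Z_I$. For $\pi^*\omega=\sum_k\dd p_k\wedge\dd x_k$ they are
\begin{equation}\label{angle}
\vartheta_s=\sigma^*\sum_k\eta_s(P_k)
+\frac{\partial f}{\partial I_s}\,\dd\log(x_1\cdots x_D).
\end{equation}
We can also compute them on $\cM$. For $s\ge n$ let $\varpi_s$ be the invariant
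one-form on $\Pic^D(C_I)$ corresponding to $\eta_s$. Apply \eqref{key} with zero
shift and a constant generic $\alpha$. Its last sum contributes only to
$\vartheta_1,\dots,\vartheta_{n-1}$, and the zeros of $\alpha\psi$ represent
$\cL$. Hence
\begin{equation}\label{angleH}
\vartheta_s=j_1^*\varpi_s,\qquad s\ge n.
\end{equation}
For $l<n$ the vector field $t_l\partial/\partial t_l$ preserves $I$, and its
contraction with $\omega$ is $-\dd M_l$. Hence
\begin{equation}\label{angleM}
\vartheta_s=\dd\log t_s\quad\text{along the preimages of the $T$-orbits},\qquad s<n.
\end{equation}

\emph{Step 2: the Jacobian directions.} For $s\ge n$, \eqref{angle} and
\eqref{angleH} give
\[
(j_1-j_2)^*\varpi_s=\frac{\partial f}{\partial I_s}\,\dd\log(x_1\cdots x_D).
\]
A rational map from a smooth variety to an abelian variety is a morphism. So the
left side is holomorphic on a smooth projective model of $Z_I$. The function
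$x_1\cdots x_D$ is not constant there, so its logarithmic differential has a
pole. Thus $\partial f/\partial I_s=0$. By Lemma~\ref{l:eta} the $\varpi_s$ form
a basis of the invariant forms, so $j_1-j_2$ is constant on $Z_I$.

\emph{Step 3: the torus directions.} The map $j_2$ is dominant, so its image
contains a general bundle $\cL'$. Let $W$ be a component of $j_2^{-1}(\cL')$. By
Step~2 it is also a component of a fibre of $j_1$. By
Proposition~\ref{p:level}, $W$ is then \'etale over a $T$-orbit, which we
identify with $T$. It is also \'etale over the linear system
$|\cL'|\cong\PP^{n-1}$.

For $y\in H^0(\cL')$ put $\ell'_Q(y)=y(Q)$, using any trivializations at the
points of $E$. Any $n$ of these linear forms are independent. Let $\eta$ be a
differential with at most simple poles on $E$ and no other poles. The residue
theorem for $(\delta y/y)\eta$, where $\delta y$ is a variation of $y$, gives the
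following identity on $|\cL'|$, in which $P_k$ are the zeros of $y$:
\[
\sum_k\eta(P_k)=\sum_{Q\in E}(\res_Q\eta)\,\dd\log\ell'_Q .
\]
Take $\eta=\eta_s+(\partial f/\partial I_s)\,\dd u/u$ with $s<n$. Its residues
are $w_{Q,s}=\partial\lambda_Q/\partial M_s$, with $\lambda_Q$ defined by
\eqref{lambda}. From \eqref{angle} and \eqref{angleM} we obtain
\begin{equation}\label{logs}
\dd\log t_s=\sum_{Q\in E}w_{Q,s}\,\dd\log\ell'_Q\qquad\text{on }W.
\end{equation}

On the normalization of $|\cL'|$ in the field $\C(W)$, choose a prime divisor
over the hyperplane $\ell'_Q=0$. Let $e$ be its ramification index. Taking
residues in \eqref{logs}, we find that $e\,w_{Q,s}$ is the order of $t_s$ along
this divisor. So $w_{Q,s}\in\Q$. This holds for all $I$ in a Zariski open set,
and $w_{Q,s}$ is continuous in $I$. Hence $w_{Q,s}$, and with it
$\partial f/\partial M_s$, is constant. Together with Step~2 this shows that $f$
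is affine in the $M_i$.

\emph{Step 4: the degree.} Inside $\C(W)$ consider the fields $\C(T)$ and
$K=\C(|\cL'|)$, and the field $K_0$ generated over $\C$ by the $t^\chi$ with
$\chi\in\Gamma^*$. By \eqref{logs} each such $t^\chi$ is a constant multiple of
$\prod_Q(\ell'_Q)^{\langle\chi,w_Q\rangle}$. So $K_0\subset K$, and
$[K:K_0]=d(c,f)$ by Lemma~\ref{l:deg}.

The extension $\C(T)/K_0$ is Galois with group
$\operatorname{Hom}(\Z^{n-1}/\Gamma^*,\C^*)$. This group rescales the $t_s$, so
every intermediate field is generated by monomials. If a monomial $t^\chi$ lies
in $K$, then by \eqref{logs} its orders along the hyperplanes $\ell'_Q=0$ are the
numbers $\langle\chi,w_Q\rangle$. These are integers, so $\chi\in\Gamma^*$. Thus
$K\cap\C(T)=K_0$. Since $\C(T)/K_0$ is Galois, it follows that
$[K\cdot\C(T):\C(T)]=[K:K_0]$. Finally, every fibre of the \'etale map $\pi$ has
at most $\deg\pi$ points. Therefore
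\[
\deg\pi\ge[\C(W):\C(T)]\ge[K\cdot\C(T):\C(T)]=d(c,f).\qedhere
\]
\end{proof}

Proposition~\ref{p:alg} and Theorem~\ref{t:nec} prove Theorem~\ref{main}(ii). By
\eqref{w}, some shift admits an algebraic SoV exactly when
$c_{ij}-c_{in}-c_{nj}+c_{nn}\in\Q$ for all $i$, $j$.

\begin{Remark}
The second family of \cite{Skr} is written with $-x_kp_k$ in place of $x_kp_k$ in
\eqref{sep}. Theorem~\ref{t:nec} holds for this convention too. In the proof one
replaces $j_1-j_2$ by $j_1+j_2$ and $t$ by $t^{-1}$.
\end{Remark}

\subsection{Rational separation and oriented trees}

Consider an oriented graph with edges $1,\dots,n$ and no isolated vertices.
Attach $0_j$ to the tail of the edge $j$ and $\infty_j$ to its head. The vertices
then define a partition of $E$ into blocks $E_v$, and every partition arises from
exactly one such graph. We will use the balance conditions
\begin{equation}\label{kirch}
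\sum_{Q\in E_v}w_Q=0\qquad\text{for every vertex }v.
\end{equation}

\begin{Lemma}\label{l:one}
If $d(c,f)=1$, then \eqref{kirch} holds for some partition of $E$ into $n+1$
blocks.
\end{Lemma}

The proof is in Appendix~\ref{a:one}.

\begin{Theorem}\label{t:tree}
A rational SoV with the shift $f=f_0+\sum_if_iM_i$ exists if and only if
\eqref{tree} holds for some oriented tree. In that case, for any non-zero
constants $\kappa_Q$, one is given by \eqref{AB} with $\alpha$ solving the linear
system of rank $n-1$
\begin{equation}\label{lin}
\frac{\alpha\psi_Q}{\kappa_Q}=\frac{\alpha\psi_{Q'}}{\kappa_{Q'}}
\qquad\text{for $Q$, $Q'$ attached to the same vertex.}
\end{equation}
The spins are then rational functions of the $M_i$ and of the symmetric functions
of the pairs $(x_k,p_k)$.
\end{Theorem}

\begin{proof}
We first show that for a tree \eqref{kirch} is equivalent to \eqref{tree}. Remove
the edge $j$, and sum \eqref{kirch} over the component containing its tail. Since
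$w_{0_i}+w_{\infty_i}=\bfm_i$ and $\sum_i\bfm_i=0$, we get
\begin{equation}\label{cut}
w_{0_j}=-\sum_{i:\,\varepsilon_{ij}=-1}\bfm_i
=\tfrac12\bfm_j+\tfrac12\sum_i\varepsilon_{ij}\bfm_i .
\end{equation}
Conversely, the indicator functions of these $n$ components and the constant
function span all functions on the vertices. So \eqref{cut} and $\sum_Qw_Q=0$
imply \eqref{kirch}. The only linear relation among the $\bfm_i$ is their sum.
By \eqref{w}, the equality \eqref{cut} thus says that
$c_{ij}+f_i-\varepsilon_{ij}/2$ does not depend on $i$. This is \eqref{tree}.

Suppose that a rational SoV exists. By Theorem~\ref{t:nec} and
Lemma~\ref{l:one}, the conditions \eqref{kirch} hold for a graph with $n$ edges
and $n+1$ vertices. Summing them over a connected component gives
$\sum\bfm_i=0$, the sum being over the edges of that component. So the component
contains all edges. The graph is connected, and hence it is a tree.

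Now suppose that \eqref{tree} holds. By \eqref{cut} we have $\Gamma=\Z^{n-1}$. The
quotient of $\Z^E$ by the $n+1$ block sums is free of rank $n-1$ and maps onto
$\Gamma$, so it is isomorphic to $\Gamma$. Therefore the $F^\chi$ are precisely
the Laurent monomials in the $\ell_Q$ having degree zero in each block, and
\eqref{norm0} takes the form \eqref{lin}. The fibres of $F$ in $\PP^{n-1}$ are
open subsets of linear spaces, and generically they are finite by
Lemma~\ref{l:deg}. Thus $d(c,f)=1$, and Proposition~\ref{p:alg} gives a rational
SoV.

It remains to reconstruct the spins. A generic point of $Y$ determines $\cL$ and
a section of it up to a factor. By Proposition~\ref{p:level} it determines the
pair $(L,\alpha)$ up to $T$. By \eqref{equiv} exactly one pair in this orbit
satisfies \eqref{lin}. So the map from $\cM$ to $Y$ is birational. For given
$M_i$ the equations \eqref{sep} are linear in $I_n,\dots,I_D$. By
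Lemma~\ref{l:eta} they generically have rank $g$, so they determine these
integrals rationally.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{Remark}
By Cramer's rule the solution of \eqref{lin} can be taken polynomial in the
spins. By Cayley's formula there are $2^n(n+1)^{n-2}$ oriented trees with $n$
numbered edges. Each gives a class of $r$-matrices with an $(n-1)$-parametric
family of rational separations.
\end{Remark}

\section{Examples}\label{s:ex}

\subsection{The $\gl(2)$ models}

Let $c=\diag(c_1,c_2)$ and $\gamma=c_1+c_2$. As in \cite{Skr} put
$M=\frac12(M_2-M_1)$, and write the shift as $f=(c_1+\frac12-\tau)M$. Then
\[
(w_{0_1},w_{\infty_1},w_{0_2},w_{\infty_2})=(\tau,\ 1-\tau,\ \tau-1-\gamma,\ \gamma-\tau).
\]
With $\alpha=(1,-k)$ and $\beta=(0,1)$ the separating functions are
\[
B(u)=L_{12}(u)+k\bigl(L_{11}(u)-L_{22}(u)\bigr)-k^2L_{21}(u),\qquad
A(u)=L_{22}(u)+kL_{21}(u)+f.
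\]
The function $B(u)$ has the shape used in \cite{Skr}, but now $k$ is a function
on the phase space. It is defined by
\begin{equation}\label{k}
k^{\gamma-\tau}\bigl(L_{12}(0)+k(a_1-a_2)\bigr)^{\tau-1-\gamma}
\bigl(b_1-b_2-kL_{21}(\infty)\bigr)^{1-\tau}=\mathrm{const}.
\end{equation}
For simple poles and traceless spins the coefficients are
\begin{gather*}
L_{12}(0)=\sum_mS^{(m)}_{21},\qquad a_1-a_2=h_1-h_2-(1+\gamma)M,\\
L_{21}(\infty)=-\sum_mS^{(m)}_{12},\qquad b_1-b_2=h_1-h_2+(1-\gamma)M.
\end{gather*}

\begin{Proposition}
If $\gamma\notin\Q$, then no shift admits an algebraic SoV. If
$\gamma=\gamma'/\gamma''$ in lowest terms, with $\gamma''>0$, then the least
degree over all shifts is $\max(|\gamma'|,\gamma'')$. In particular a rational
SoV exists if and only if $c_1+c_2\in\{0,1,-1\}$.
\end{Proposition}

\begin{proof}
The exponents are rational exactly when $\gamma,\tau\in\Q$. Then
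$\Gamma=e^{-1}\Z$, where $e\ge\gamma''$ is the least common denominator of
$\gamma$ and $\tau$. Since the exponents sum to zero, \eqref{deg} gives
\[
d(c,f)=\frac e2\bigl(|\tau|+|\tau-1|+|\tau-\gamma|+|\tau-\gamma-1|\bigr).
\]
The sum of the distances from $\tau$ to $0$, $1$, $\gamma$, $\gamma+1$ is at least
$2\max(1,|\gamma|)$. Equality holds at $\tau=1$ if $\gamma\ge0$, and at $\tau=0$
if $\gamma\le0$. In both cases $e=\gamma''$.
\end{proof}

The four oriented trees with two edges give the following solutions of
\eqref{k}, with a parameter $\kappa\ne0$:
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c}
\text{middle vertex}&c_1+c_2&f&k\\\hline
\{0_1,\infty_2\}&0&(c_1-\tfrac12)M&\kappa\\
\{0_2,\infty_1\}&0&(c_1+\tfrac12)M&
\dfrac{\kappa(b_1-b_2)-L_{12}(0)}{a_1-a_2+\kappa L_{21}(\infty)}\\
\{0_1,0_2\}&1&(c_1-\tfrac12)M&\dfrac{\kappa-L_{12}(0)}{a_1-a_2}\\
\{\infty_1,\infty_2\}&-1&(c_1+\tfrac12)M&\dfrac{b_1-b_2}{\kappa+L_{21}(\infty)}
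\end{array}
\]
The first row has the same coordinates $x_k$ as the second family of \cite{Skr}.
The second row has the same curve as the first family of \cite{Skr}, where a
$u$-dependent covector is used instead. The last two rows concern $r$-matrices
outside the case treated there.

\subsection{Skew-symmetric $r$-matrices of higher rank}

For $n=2$ the standard trigonometric model is covered by \cite{Skr}. This result
has no rational analogue in higher rank.

\begin{Proposition}
Let $c=0$. If $n\ge3$, then no shift admits a rational SoV. For every $n\ge2$ the
least degree of an algebraic SoV on the unshifted spectral curve is $2^{n-1}$.
\end{Proposition}

\begin{proof}
For $c=0$ the condition \eqref{tree} gives $f'_j=-f_j$ and
$\varepsilon_{ij}=2(f_i-f_j)$. Then
$\varepsilon_{12}+\varepsilon_{23}+\varepsilon_{31}=0$, which is impossible for
three odd numbers.

For $f=0$ we have $w_{0_j}=w_{\infty_j}=\bfm_j/2$. The vector $\xi$ lies in exactly
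one cone spanned by $n-1$ of the $\bfm_j$. This cone arises from $2^{n-1}$ subsets
$J$, each of index one.
\end{proof}

A skew-symmetric twist restores rationality in every rank. Take the oriented path
with inner vertices $\{0_j,\infty_{j+1}\}$, $j=1,\dots,n-1$. Then
$\varepsilon_{ij}=\operatorname{sign}(j-i)$. So the $r$-matrix \eqref{r} with
$c_{ij}=\frac12\operatorname{sign}(j-i)$ has a rational SoV with $f=0$, given by
$\alpha\psi_{0_j}=\kappa_j\,\alpha\psi_{\infty_{j+1}}$. For $n=3$ these equations are
\[
\alpha_1=\kappa_1\bigl((b_2-b_3)\alpha_2+L_{32}(\infty)\alpha_3\bigr),\qquad
L_{12}(0)\alpha_1+(a_2-a_1)\alpha_2=\kappa_2\alpha_3,
\]
and their solution is
\begin{align*}
\alpha_1&=\kappa_1\kappa_2(b_2-b_3)+\kappa_1(a_2-a_1)L_{32}(\infty),\\
\alpha_2&=\kappa_2-\kappa_1L_{12}(0)L_{32}(\infty),\\
\alpha_3&=a_2-a_1+\kappa_1(b_2-b_3)L_{12}(0).
\end{align*}
With this covector the functions \eqref{AB} give all $3N$ canonical pairs.

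\section{Conclusion and discussion}\label{s:concl}

We have constructed complete sets of separated variables on shifted spectral
curves for quasi-trigonometric Gaudin models of any rank and with any Cartan
part. Whenever an algebraic separation on such a curve exists, the construction
gives one of the least degree. The rational cases are indexed by oriented trees.

The non-existence statements concern separations in which all pairs satisfy
\eqref{sep}. They do not exclude mixed separations, such as those of
\cite{AHH,KKM}, where some momenta are linear integrals. We have not treated
non-generic leaves, or models in which two of the $a_j$ or two of the $b_j$
coincide identically. The quantization of the polynomial covectors given by
\eqref{lin} also remains open.

\appendix

\section{The degree formula}\label{a:deg}

We prove Lemma~\ref{l:deg}. It is an instance of the tropical multiplicity
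formula \cite{DFS,ST}, and we give a direct argument.

The map $F$ is a morphism on the complement of the hyperplanes $\ell_Q=0$. It is
dominant by the Jacobian computation in Theorem~\ref{t:local}. So it is finite and
\'etale over a non-empty Zariski open set $V\subset T_\Gamma$. Choose
$\kappa\in V$. Over the algebraically closed field of Puiseux series in $\zeta$
consider the system
\begin{equation}\label{puis}
F^\chi(\alpha)=\kappa^\chi\zeta^{\langle\chi,\xi\rangle},\qquad\chi\in\Gamma^*.
\end{equation}
Its right side is a point of $V$ over this field, because it consists of Laurent
monomials in $\zeta$ and lies in $V$ at $\zeta=1$. So the system has exactly
$\deg F$ solutions.

Scale a solution so that the least valuation of its coordinates is $0$. The
valuations $v_Q$ of the $\ell_Q(\alpha)$ are then non-negative. At most $n-1$ of
them are positive, since any $n$ of the forms are independent. By \eqref{puis},
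$\xi=\sum_Qv_Qw_Q$. By the choice of $\xi$, the set $J=\{Q:v_Q>0\}$ is one of the
subsets in \eqref{deg}.

Fix such a $J$ and some $Q_*\notin J$, and use the coordinates
$z_Q=\ell_Q/\ell_{Q_*}$, $Q\in J$. The solutions belonging to $J$ are those for
which all $z_Q$ have positive valuation. Near $z=0$ we have
\[
F^\chi=\kappa_0^\chi\exp\langle\chi,\rho(z)\rangle\prod_{Q\in J}z_Q^{\langle\chi,w_Q\rangle},
\]
where $\kappa_0\in T_\Gamma$ and $\rho$ is a vector of power series with
$\rho(0)=0$. Write $\rho=\sum_{Q\in J}\rho_Qw_Q$ and put $z'_Q=z_Q\exp\rho_Q(z)$.
This is an invertible formal change of variables. It is a bijection on points
whose coordinates have positive valuation, and it preserves these valuations.

In the variables $z'$ the system \eqref{puis} is binomial. It has
$[\Gamma:\sum_{Q\in J}\Z w_Q]$ solutions. Their valuations are the coordinates of
$\xi$ in the basis $(w_Q)_{Q\in J}$, which are positive. Summing over $J$ gives
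\eqref{deg}.\qed

\section{The configurations of degree one}\label{a:one}

We prove Lemma~\ref{l:one}. Call $J\subset E$ a basis if $(w_Q)_{Q\in J}$ is a
basis of $\Q^{n-1}$. Every non-empty open cone contains an admissible $\xi$, and
the sum \eqref{deg} equals $1$ for all such $\xi$. Hence every basis generates
$\Gamma$, and the open cones of different bases are disjoint.

Let $J$ be a basis and $Q\notin J$. By Cramer's rule the coordinates of $w_Q$ in
$J$ belong to $\{0,1,-1\}$. Suppose that the coordinate at some $P\in J$ is $1$.
Then the vector $w_Q+2\sum_{P'\in J\setminus\{P\}}w_{P'}$ lies in the open cones
of both $J$ and $(J\setminus\{P\})\cup\{Q\}$, a contradiction. So, for every basis
$J$ and every $Q\notin J$,
\begin{equation}\label{neg}
w_Q=-\sum_{P\in J_Q}w_P
\end{equation}
with some subset $J_Q\subset J$, possibly empty.

Fix $J$. Suppose that $P\in J_Q\cap J_{Q'}$ for two different $Q,Q'\notin J$. In
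the basis $(J\setminus\{P\})\cup\{Q\}$ the vector $w_{Q'}$ then has coordinate $1$
at $Q$, contrary to \eqref{neg}. So the sets $J_Q$ are disjoint. They cover $J$
because $\sum_{Q\in E}w_Q=0$. The $n+1$ sets $\{Q\}\cup J_Q$, $Q\notin J$,
therefore form a partition of $E$ satisfying \eqref{kirch}.\qed

\end{document}
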